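\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof of $(\Delta-1)$-Coloring in Semi-Streaming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flin and Halld\'orsson [ICALP 2026] showed that graphs of large enough maximum degree $\Delta$ with no $\Delta$-clique can be $(\Delta-1)$-colored by a one-pass semi-streaming algorithm. We give a short proof, in which every almost-clique is colored by the same application of Hall's theorem. The proof also shows that any $(\Delta-k)$-colorable graph can be $(\Delta-k)$-colored in one pass and $n\cdot\poly(k,\log n)$ space, which answers a question of theirs.
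\end{abstract}
\maketitle

\section{Introduction}

A $q$-coloring of a graph $G=(V,E)$ is a map from $V$ to $\{1,\dots,q\}$ under which no edge is monochromatic. We want to find one when the edges of an $n$-vertex graph arrive in an arbitrary order, each exactly once, and are read in a single pass. An algorithm is \emph{semi-streaming} if it uses $n\cdot\poly(\log n)$ bits of memory. The number of colors is measured against the maximum degree $\Delta$.

\paragraph{Coloring With $\Delta+1$ or $\Delta$ Colors.}
Assadi, Chen, and Khanna \cite{ACK19} obtained $\Delta+1$ colors in semi-streaming by \emph{palette sparsification}: every vertex is restricted to a short random list of colors, and an edge is kept only if the lists of its endpoints meet. Assadi and Yazdanyar \cite{AY25} found that the analysis becomes much easier when the lists are short only on average; see also McGregor \cite{McG26}. For the $\Delta$ colors of Brooks' theorem \cite{Bro41}, random lists are not enough. Assadi, Kumar, and Mittal \cite{AKM23} reached that bound by also recovering the neighborhoods of some vertices from sketches.

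\paragraph{Beyond Brooks.}
Reed \cite{Reed99} proved that a graph with $\Delta\ge10^{14}$ and no $\Delta$-clique is $(\Delta-1)$-colorable. Borodin and Kostochka \cite{BK77} had conjectured this for $\Delta\ge9$, and a recent preprint of Wang \cite{Wang26} announces a proof of their conjecture. Flin and Halld\'orsson \cite{FH26} brought Reed's theorem to semi-streaming. They sort the almost-cliques of the graph into several types, give a coloring argument for each, and eliminate the hardest type by a graph transformation that must later be inverted. They note that the cases multiply as more colors are removed, and they leave open whether $(\Delta-k)$-coloring is possible in $n\cdot\poly(k,\log n)$ space. This suggests the following question.
\begin{quote}
\emph{Can one go below $\Delta$ colors in semi-streaming without classifying almost-cliques?}
\end{quote}

\subsection{Our Contributions}
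We show that one can, by giving a new proof of the main theorem of \cite{FH26}.

\begin{theorem}[\cite{FH26}]\label{thm:main}
For some absolute constant $\Delta_0$, there is a randomized one-pass semi-streaming algorithm that, with high probability, finds a $(\Delta-1)$-coloring of any input graph that has maximum degree $\Delta\ge\Delta_0$ and no $\Delta$-clique.
\end{theorem}

The algorithm need not know $\Delta$ in advance. When $\Delta$ is at most polylogarithmic, we do as in \cite{FH26}: we store the graph and appeal to Reed's theorem, so $\Delta_0$ can be any threshold from which that theorem holds. For larger $\Delta$, we use no coloring theorem at all. The only outside tools there are Hall's theorem and the Chernoff bound.

Theorem~\ref{thm:main} bounds space and not time, and we take advantage of this. After the pass, our algorithm finds its output by exhaustive search within the same space bound, whereas \cite{FH26} needs such a search only for small $\Delta$. We have not optimized the logarithmic factors.

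\paragraph{Using Fewer Colors.}
Nothing in the argument is specific to $\Delta-1$, apart from one short fact about cliques. We therefore present it for $\Delta-k$ colors, which settles the open problem above.

\begin{theorem}\label{thm:k}
There is a randomized one-pass algorithm that, given an integer $k\ge0$ and a $(\Delta-k)$-colorable graph of maximum degree $\Delta$, finds a $(\Delta-k)$-coloring with high probability using $O(n(k+1)^{10}\log^{10}n)$ bits.
\end{theorem}

The case $k=0$ gives the $\Delta$-coloring of \cite{AKM23}. A polynomial dependence on $k$ is necessary, because $\Omega(n(k+1))$ bits are required whenever $k<(\Delta-1)/2$ \cite[Theorem~2]{FH26}.

\subsection{Organization of the Paper}
Section~\ref{sec:tech} outlines the proof and the origin of its ingredients, and Section~\ref{sec:prelim} proves two preliminary lemmas. Section~\ref{sec:stream} gives the algorithm and reduces both theorems to an existence statement, which is proved in Section~\ref{sec:color}.

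\section{Technical Introduction}\label{sec:tech}

Let $q=\Delta-k$. The pass produces a random list for each vertex and reveals the neighborhoods of some vertices, which we call \emph{known}. This is enough to verify any coloring in which the unknown vertices obey their lists. So we only have to prove that such a coloring exists, and the proof may inspect the whole graph. In particular, the algorithm never computes a decomposition.

\paragraph{Merging Vertices.}
An almost-clique with more than $q$ vertices must repeat colors, and we decide on these repetitions first. We partition it into at most $q$ independent sets, called \emph{blocks}, each containing at most one unknown vertex. A block then behaves like a single vertex with a single list. From this point on, the inner structure of the almost-clique plays no role.

\paragraph{Matching Blocks to Colors.}
We color the vertices outside the almost-cliques first. Then we match the blocks of each almost-clique to distinct colors. Hall's condition holds provided that no color is already adjacent to almost all of these blocks. Outside blocks with few edges to the almost-clique cannot cause this, because their lists are random. Those with many edges to it, its \emph{friends}, are so few that we can afford to give them distinct colors.

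\paragraph{Comparison with \cite{FH26,AKM23}.}
We borrow the notion of a serene coloring and the term ``friend'' from \cite{FH26}. Recovering a neighborhood from its difference with a nearby set is due to \cite{AKM23}. So is the use of sketches of many sizes to catch a non-neighbor of a vertex that has many non-neighbors. We do not need the small, large, critical, solitary, popular and friendly almost-cliques of \cite{FH26}, their Reed Transform and its inversion, or their slack estimates for dense vertices.

\paragraph{Comparison with \cite{MR14,AY25}.}
Contracting color classes inside dense sets, separating the colors of heavily attached outside vertices, and bounding how much of a clique one color covers are ideas from the work of Molloy and Reed \cite{MR14} on $(\Delta-k)$-coloring. They also underlie the distributed algorithm of \cite{FHJM26}. Our contribution is to show that the contraction can be done with one unknown vertex per class (Lemma~\ref{lem:blocks}), and that random lists then control the coverage by a single Chernoff bound (Lemma~\ref{lem:coverage}). For the latter, lists must be short on average even though some sparse vertices have very little slack. The asymmetric lists of \cite{AY25}, which we use with independent ranks as in \cite{McG26}, provide exactly this.

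\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Let $[t]=\{1,\dots,t\}$, and let $V=[n]$ with $n\ge2$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, $d_A(v)$ for $|N(v)\cap A|$, and $\sd$ for symmetric difference. An \emph{anti-edge} is a pair of distinct non-adjacent vertices; each is an \emph{anti-neighbor} of the other.

\paragraph{Parameters.}
For a large constant $K$, set
\[
q=\Delta-k \qquad\text{and}\qquad \rho=K(k+1)\lceil\log_2 n\rceil .
\]
Except in the proof of the two theorems in Section~\ref{sec:output}, we assume that $\Delta\ge\rho^5$. The constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ in the proofs depend on neither $K$ nor $k$, so a term $O(\rho^i)$ is negligible next to $\rho^{i+1}$. An event holds \emph{w.h.p.} if it fails with probability at most $n^{O(1)}\exp(-\Omega(\rho))$. A suitable $K$ makes this smaller than any prescribed inverse power of $n$. Union bounds over $n^{O(1)}$ events are left implicit.

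\subsection{Sparse-Dense Decomposition}
We use a crude form of Reed's decomposition \cite{Reed98}. Start with $S=V$. As long as some $A\subseteq S$ with $|A|\le\Delta+1$ spans at least $\Delta^2/2-\rho\Delta$ edges, remove from $S$ the set
\[
C=\{v\in S: d_A(v)\ge 2\Delta/3\}.
\]
The removed sets are the \emph{almost-cliques}. From now on $S$ denotes the final set, whose vertices we call \emph{sparse}. For $v$ in an almost-clique $C$, the \emph{anti-degree} is $a(v)=|C-N[v]|$ and the \emph{external degree} is $e(v)=|N(v)-C|$.

\begin{lemma}\label{lem:acd}
Every almost-clique $C$ satisfies the following.
\begin{enumerate}
\item $|C|=\Delta\pm O(\rho)$ and $\sum_{v\in C}(a(v)+e(v))=O(\rho\Delta)$.
\item Every $v\in C$ has $e(v)\le a(v)+O(\rho)$ and $e(v)\le\Delta/3+O(\rho)$.
\item Every $v\in S$ has $d_C(v)\le2\Delta/3+O(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the set that defined $C$. Its edge count gives $|A|\ge\Delta-2\rho$ and
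\[
\sum_{v\in A}(\Delta-d_A(v))\le(\Delta+1)\Delta-(\Delta^2-2\rho\Delta)\le3\rho\Delta .
\]
Each vertex of $A-C$ contributes at least $\Delta/3$ to this sum. The sum also bounds the number of edges leaving $A$, and each vertex of $C-A$ receives at least $2\Delta/3$ of them. Hence $|A\sd C|=O(\rho)$. In particular $|C|=\Delta\pm O(\rho)$, so the process terminates.

It follows that $d_C(v)=d_A(v)\pm O(\rho)$ for every vertex $v$. This gives (3) and the second bound in (2), and also $\sum_{v\in C}(\Delta-d_C(v))=O(\rho\Delta)$. The remaining claims hold because each $v\in C$ has $e(v)\le\Delta-d_C(v)$ and $a(v)=|C|-1-d_C(v)=\Delta-d_C(v)\pm O(\rho)$.
\end{proof}

\subsection{Palette Sparsification}
As in \cite{ACK19}, we color an almost-clique by finding a matching in a random subgraph.

\begin{lemma}\label{lem:hall}
Consider a bipartite graph with $t\le n$ vertices on each side, minimum degree at least $t/10$, and at most $t^2/100$ missing edges. Keep its edges independently, each with probability at least $\rho/t$. Then w.h.p.\ the kept edges contain a perfect matching.
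\end{lemma}

\begin{proof}
If they do not, Hall's theorem gives sets $U$ and $W$ on opposite sides with $|U|+|W|=t+1$ and no kept edge between them. Let $j=|U|\le|W|$. We claim that the original graph has at least $jt/20$ edges between $U$ and $W$. If $j\le t/20$, then each vertex of $U$ has at least $t/10-(j-1)\ge t/20$ neighbors in $W$. If $j>t/20$, then there are at least $jt/2-t^2/100\ge jt/20$ such edges. For each $j\ge1$ there are at most $2t^{2j}$ pairs $(U,W)$. So the failure probability is at most $\sum_{j\ge1}2n^{2j}\exp(-j\rho/20)=\exp(-\Omega(\rho))$.
\end{proof}

\subsection{Concentration}

\begin{proposition}[Chernoff bound; see \cite{Doerr20}]
Let $Z$ be a sum of independent random variables with values in $[0,w]$. If $\Exp Z\le\mu$, then $\Pr[Z\ge2\mu]\le\exp(-\mu/(3w))$. If $\Exp Z\ge\mu$, then $\Pr[Z\le\mu/2]\le\exp(-\mu/(8w))$.
\end{proposition}

By the usual coupling, the second bound (with $w=1$) also applies to a sum of $t$ indicators, each of which equals $1$ with probability at least $\mu/t$ given any history.

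\section{The Streaming Algorithm}\label{sec:stream}

We first describe one \emph{run}, which is given an integer $D$ with $\Delta\le D<2\Delta$. Section~\ref{sec:output} removes the need to know $D$. All random choices are independent and are made before the pass.

\subsection{Palette Sampling}
Each vertex $v$ draws a \emph{trial color} $\chi(v)\in[10D]$ and a \emph{rank} $r(v)\in[D]$, both uniformly. Its \emph{list} $L(v)$ consists of $\chi(v)$ and of each color in $[D]$ independently with probability $\min\{1,\rho^2/r(v)\}$. The run stores every edge $uv$ for which $L(u)\cap L(v)\ne\emptyset$.

Whatever the rank, each color of $[D]$ is sampled with probability at least $\rho^2/D$. On the other hand, averaging over the rank shows that for every color $c$,
\begin{equation}\label{eq:list}
\Pr[c\in L(v)]\le\frac1{10D}+\frac1D\sum_{r=1}^D\frac{\rho^2}{r}\le\frac{\rho^3}{D}.
\end{equation}
Thus an edge is stored with probability at most $10D(\rho^3/D)^2$, and the expected number of stored edges is $O(n\rho^6)$.

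\subsection{Sparse Recovery}
Each vertex $v$ also draws $s(v)\in[D]$ uniformly and receives the \emph{budget} $b(v)=\lceil\rho^2D/s(v)\rceil$. Then
\begin{equation}\label{eq:budget}
b(v)\ge\rho^2,\qquad \Exp\, b(v)\le\rho^3,\qquad
\Pr[b(v)\ge\tau]\ge\frac{\rho^2}{2\tau}\quad\text{for }\rho^2\le\tau\le\rho^2D .
\end{equation}
A vertex with $b(v)\ge D$ is an \emph{anchor}, and the run stores all of its edges. In addition, every vertex $v$ picks $b(v)$ uniformly random points $z$ in the field with $2^\rho$ elements. For each of them it maintains the fingerprint $\sum_{u\in N[v]}z^u$ as the edges arrive.

\begin{definition}
A vertex $v$ is \emph{known} if $|N[u]\sd N[v]|\le b(v)$ for some anchor $u$.
\end{definition}

\begin{lemma}\label{lem:recovery}
W.h.p., after the pass, the run can identify the known vertices and their neighborhoods.
\end{lemma}

\begin{proof}
Fix the budgets and a vertex $v$. Try every candidate $N[u]\sd Y$, where $u$ is an anchor and $|Y|\le b(v)$. If a candidate has the same fingerprints as $N[v]$, declare $v$ known and record the pair $(u,Y)$. By definition, $N[v]$ is a candidate exactly when $v$ is known. Distinct sets give distinct polynomials of degree at most $n$, so a wrong candidate passes with probability at most $(n2^{-\rho})^{b(v)}$. There are at most $n(n+1)^{b(v)}$ candidates, so w.h.p.\ no wrong one passes.
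\end{proof}

The lists, stored edges, fingerprints and recorded pairs take $O(n\rho^7)$ bits in expectation. The recorded pairs take no more space than the fingerprints, up to a constant factor.

\subsection{Output of the Algorithm}\label{sec:output}

\begin{definition}[after \cite{FH26}]
A $q$-coloring $\varphi$ of $G$ is \emph{serene} if $\varphi(v)\in L(v)$ for every unknown vertex $v$.
\end{definition}

The run can test whether a map $\varphi:V\to[q]$ is a serene coloring. It checks that the unknown vertices obey their lists, and that no stored edge and no edge at a known vertex is monochromatic. Any other edge joins two unknown vertices with disjoint lists, so it needs no check. The run tries all maps, using $O(n\log n)$ further bits, and outputs the first one that passes.

\begin{lemma}\label{lem:main}
Let $\Delta\ge\rho^5$. Suppose that $G$ is $q$-colorable, or that $k=1$ and $G$ has no $\Delta$-clique. Then w.h.p.\ $G$ has a serene coloring.
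\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:k}]
For Theorem~\ref{thm:main}, take $k=1$ and $\Delta_0=10^{14}$. During the pass, count degrees and store the first $n\rho^5$ edges. In parallel, make $\rho$ independent runs for each power of two $D$ with $\rho^5\le D<2n$, and abort any run that exceeds $n\rho^8$ bits. This takes $O(n\rho^{10})$ bits in all. At the end we know $\Delta$.

If $\Delta<\rho^5$, then we have the whole graph and search it for a $q$-coloring. One exists by assumption in Theorem~\ref{thm:k}, and by Reed's theorem in Theorem~\ref{thm:main}.

Otherwise, consider the $\rho$ runs with $\Delta\le D<2\Delta$. By Lemmas~\ref{lem:recovery} and~\ref{lem:main}, w.h.p.\ all of them would output a $q$-coloring if allowed to finish. By Markov's inequality, each is aborted with probability at most $1/2$. So w.h.p.\ one of them survives, and we return its output.
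\end{proof}

\section{The Coloring Algorithm}\label{sec:color}

We prove Lemma~\ref{lem:main} by a procedure that has access to all of $G$ and is used only in the analysis. Steps 1 and 2 use the budgets to set up the constraints. Steps 3 and 4 use the lists to color the sparse vertices and the almost-cliques, in that order.

\subsection{Step 1: Merging Vertices into Blocks}

\begin{lemma}\label{lem:known}
W.h.p., every vertex $v$ of an almost-clique with $b(v)\ge3a(v)$ is known.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:acd}(1), at least half of the vertices $u$ of an almost-clique $C$ have $|N[u]\sd C|=a(u)+e(u)=O(\rho)$. Each is an anchor with probability at least $\rho^2/(2D)$, so w.h.p.\ one of them is. For this anchor $u$ and any $v\in C$ with $b(v)\ge3a(v)$, Lemma~\ref{lem:acd}(2) and $b(v)\ge\rho^2$ give
\[
|N[u]\sd N[v]|\le a(v)+e(v)+O(\rho)\le2a(v)+\rho^2/3\le b(v).\qedhere
\]
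\end{proof}

The next fact is the only place where we use the absence of a $\Delta$-clique. Its middle case also appears in \cite{FH26}.

\begin{fact}\label{fact:clique}
Suppose $G$ has no $\Delta$-clique. If $|U|\le\Delta+\rho^2$ and each vertex of $U$ has at most $\rho^2$ anti-neighbors in $U$, then $G[U]$ is $(\Delta-1)$-colorable.
\end{fact}

\begin{proof}
If $|U|\le\Delta$, it suffices to repeat a color on at most one anti-edge. If $|U|=\Delta+1$, no vertex meets all anti-edges of $G[U]$. So there are two disjoint anti-edges or three pairwise non-adjacent vertices, and either saves two colors. If $|U|\ge\Delta+2$, every vertex lies in an anti-edge of $G[U]$. We can then greedily pick $\Delta/(4\rho^2)\ge\rho^2+1$ disjoint anti-edges, each of which saves one color.
\end{proof}

\begin{lemma}\label{lem:blocks}
W.h.p.\ over the budgets, every almost-clique $C$ can be partitioned into $\min\{|C|,q\}$ independent sets, each having at most one unknown vertex and at most $0.7\Delta$ edges to $V-C$.
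\end{lemma}

\begin{proof}
By Lemma~\ref{lem:acd}(2), a set of one or two vertices of $C$ has at most $2\Delta/3+O(\rho)\le0.7\Delta$ edges to $V-C$. So singletons will do if $|C|\le q$. Otherwise let $m=|C|-q=O(\rho)$. Let $X$ be the set of vertices of $C$ with anti-degree above $\rho^2/3$; if there are more than $m$ of them, keep only $m$ with the largest anti-degrees. Thus $a(z)\le a(x)$ for all $z\in C-X$ and $x\in X$.

We first partition $C-X$ into exactly $q$ nonempty independent sets, without looking at the budgets. If $|X|=m$, take singletons. If $|X|<m$, then every vertex of $C-X$ has anti-degree at most $\rho^2/3$. The graph $G[C-X]$ is $q$-colorable, by hypothesis or by Fact~\ref{fact:clique}, and we split color classes until there are $q$ of them. At most $2m$ vertices lie in classes that are not singletons. These vertices are known by Lemma~\ref{lem:known}, since every budget is at least $\rho^2$. They have external degree $O(\rho^2)$, so each such class has $O(\rho^3)\le0.7\Delta$ edges to $V-C$.

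It remains to insert $X$. Each $x\in X$ has at least $a(x)-3m\ge a(x)/2$ anti-neighbors $z\in C-X$ that form singleton classes. By \eqref{eq:budget}, each of them independently has $b(z)\ge3a(x)$ with probability at least $\rho^2/(6a(x))$. Such a vertex $z$ is known, because $a(z)\le a(x)$. The expected number of them is at least $\rho^2/12$, so w.h.p.\ there are at least $\rho^2/24\ge|X|$. We can therefore add the vertices of $X$ greedily to distinct singleton classes, each to that of a known anti-neighbor.
\end{proof}

Fix budgets for which Lemma~\ref{lem:blocks} holds, and call its sets \emph{blocks}. Each sparse vertex also forms a block by itself. The \emph{representative} of a block $P$ is its unknown vertex if it has one, and any of its vertices otherwise. Let $L(P)$ be the list of the representative. Lists are independent of budgets, so their distribution is unchanged.

It now suffices to give each block $P$ a color from $L(P)\cap[q]$ so that blocks joined by an edge get different colors. This yields a serene coloring.

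\subsection{Step 2: Separating Friends}
For an almost-clique $C$ and a block $P$ outside it, let $w(P,C)$ be the number of edges between them. Lemmas~\ref{lem:acd} and~\ref{lem:blocks} give
\begin{equation}\label{eq:weights}
w(P,C)\le0.7\Delta,\qquad \sum_P w(P,C)=O(\rho\Delta),\qquad \sum_C w(P,C)\le\Delta .
\end{equation}

\begin{definition}
A block $P$ outside $C$ is a \emph{friend} of $C$ if $w(P,C)\ge\Delta/\rho$. Two distinct blocks are \emph{rivals} if they are friends of a common almost-clique.
\end{definition}

We impose one more constraint: \emph{rivals must get different colors}. A color of $[q]$ is \emph{available} to a block if no adjacent or rival block has received it so far.

This constraint is mild. By \eqref{eq:weights}, an almost-clique has $O(\rho^2)$ friends and a block is a friend of at most $\rho$ almost-cliques. Hence \emph{every block has $O(\rho^3)$ rivals}. Moreover, a block of $C$ that has a rival sends at least $\Delta/\rho$ edges out of $C$. Hence \emph{only $O(\rho^2)$ blocks of $C$ have rivals}.

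Blocks that are not friends need no constraint, thanks to their lists.

\begin{lemma}\label{lem:coverage}
W.h.p., for every almost-clique $C$ and color $c\in[q]$, the blocks $P$ outside $C$ that are not friends of $C$ and have $c\in L(P)$ send at most $\Delta/10$ edges to $C$ in total.
\end{lemma}

\begin{proof}
This number is a sum of independent variables with values in $[0,\Delta/\rho]$. By \eqref{eq:list} and \eqref{eq:weights}, its mean is $O(\rho^4)\le\Delta/20$. The Chernoff bound gives failure probability at most $\exp(-\rho/60)$.
\end{proof}

\subsection{Step 3: Coloring Sparse Vertices}
Let $H$ be the subgraph induced by the sparse vertices that are not friends of any almost-clique. They have no rivals, and we color them first. We begin with the classical slack generation step \cite{MR97}: a vertex $v$ of $H$ takes the color $\chi(v)$ if $\chi(v)\le q$ and no neighbor in $H$ has the same trial color.

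\begin{lemma}\label{lem:slack}
W.h.p., after this step, every $v$ with $\deg_H(v)\ge q$ sees at least $k+1$ colors that each appear on two of its neighbors.
\end{lemma}

\begin{proof}
Let $M$ be the number of anti-edges inside $N_H(v)$; below, all anti-edges are of this kind. Since $N_H[v]\subseteq S$, this set spans fewer than $\Delta^2/2-\rho\Delta$ edges. Therefore
\[
M\ge\binom{q+1}{2}-\frac{\Delta^2}{2}+\rho\Delta\ge(\rho-k)\Delta\ge\frac{\rho\Delta}{2}.
\]
Each $x\in N_H(v)$ lies in at most $\Delta$ anti-edges and has $\chi(x)\le q$ with probability at most $1/10$. So the number of anti-edges with such an endpoint is bounded by a sum of independent variables in $[0,\Delta]$ with mean at most $M/5$. By the Chernoff bound, w.h.p.
\begin{equation}\label{eq:idle}
\text{at least $M/2$ anti-edges have both trial colors larger than $q$.}
\end{equation}

Now reveal the sets $\chi^{-1}(1),\dots,\chi^{-1}(q)$ in turn. In round $c$, each unrevealed vertex is revealed independently with probability $p=1/(10D-c+1)$, which lies between $1/(20\Delta)$ and $1/(9\Delta)$. Call round $c$ \emph{good} if
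\begin{enumerate}
\item[(a)] when it starts, fewer than $M/2$ anti-edges have both endpoints unrevealed, or
\item[(b)] for some anti-edge $xy$, the vertices of $N_H(v)\cup N_H(x)\cup N_H(y)$ with trial color $c$ are exactly $x$ and $y$.
\end{enumerate}
The events in (b) are disjoint for different anti-edges. So, given any history, the round is good with probability at least $(M/2)\,p^2(1-p)^{3\Delta}=\Omega(\rho/\Delta)$. Hence w.h.p.\ there are $\Omega(\rho)\ge k+1$ good rounds. When \eqref{eq:idle} holds, (a) never occurs. In each good round $c$, two neighbors $x,y$ of $v$ then both take the color $c$.
\end{proof}

Next, go through the uncolored vertices of $H$ by decreasing rank, breaking ties arbitrarily, and give each an available color from its list.

\begin{lemma}\label{lem:greedy}
W.h.p., this colors all of $H$.
\end{lemma}

\begin{proof}
Suppose $v$ has $\ell$ uncolored neighbors in $H$ at its turn. Then at least $\ell+1$ colors are available to it. This is clear if $\deg_H(v)<q$. Otherwise, by Lemma~\ref{lem:slack}, its neighbors use at most $\Delta-\ell-(k+1)=q-\ell-1$ colors. If $r(v)\le\rho^2$, then $L(v)\supseteq[q]$ and $v$ gets a color.

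Now condition on a value $r(v)>\rho^2$. We claim that w.h.p.\ at least $r(v)/10$ colors are available. If $\deg_H(v)\le\Delta/2$, then at least $\Delta/2-k\ge D/10$ are. Otherwise, count the neighbors $u$ of $v$ in $H$ with $\chi(u)>q$ and $r(u)<r(v)$. They are all uncolored at the turn of $v$. Each neighbor qualifies independently with probability at least $0.9(r(v)-1)/D$, and there are more than $D/4$ neighbors. So the count has mean at least $r(v)/5$, and w.h.p.\ $\ell\ge r(v)/10$.

Given all trial colors and ranks, $L(v)$ is independent of the coloring before the turn of $v$. It misses $r(v)/10$ given colors with probability at most $(1-\rho^2/r(v))^{r(v)/10}\le\exp(-\rho^2/10)$.
\end{proof}

Finally, color the remaining sparse vertices in any order. Each such $v$ is a friend of some almost-clique, so at least $\Delta/\rho$ of its neighbors are still uncolored. It therefore has at least $\Delta/\rho-k-O(\rho^3)\ge\Delta/(2\rho)$ available colors. Its list has not been used so far, and it misses all of them with probability at most $(1-\rho^2/D)^{\Delta/(2\rho)}\le\exp(-\rho/4)$. So w.h.p.\ all of $S$ gets colored.

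\subsection{Step 4: Coloring Almost-Cliques}
We treat the almost-cliques one at a time.

\begin{lemma}\label{lem:cliques}
When an almost-clique $C$ is reached, w.h.p.\ its blocks can be given distinct available colors from their lists.
\end{lemma}

\begin{proof}
Condition on all trial colors and ranks, and on the lists outside $C$. These determine the current coloring and whether the bound of Lemma~\ref{lem:coverage} holds for $C$. We may assume that it does.

Let $t=\min\{|C|,q\}=\Delta-O(\rho)$ be the number of blocks of $C$. Form the bipartite graph between these blocks and the colors $[t]$, in which a block is joined to the colors available to it. We count its missing edges in three ways.
\begin{itemize}
\item \emph{At a block.} It has at most $0.7\Delta$ edges leaving $C$ and $O(\rho^3)$ rivals. So it misses at most $0.9t$ colors.
\item \emph{At a color $c$.} At most one friend of $C$ has color $c$, and it sends at most $0.7\Delta$ edges to $C$. The other blocks of color $c$ have $c$ in their lists, so they send at most $\Delta/10$. Only $O(\rho^2)$ blocks of $C$ have rivals. So $c$ misses at most $0.8\Delta+O(\rho^2)\le0.9t$ blocks.
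\item \emph{In total.} Edges leaving $C$ account for $O(\rho\Delta)$ missing edges, and rivals for $O(\rho^5)$. So at most $t^2/100$ edges are missing.
\end{itemize}
Keep the edge between $P$ and $c$ if $c\in L(P)$. Under our conditioning, edges are kept independently, each with probability at least $\rho^2/D\ge\rho/t$. By Lemma~\ref{lem:hall}, w.h.p.\ the kept edges contain a perfect matching.
\end{proof}

The blocks of $C$ receive distinct colors, so no constraint inside $C$ is violated either. After the last almost-clique, every block has a color from its list and adjacent blocks have different colors. This proves Lemma~\ref{lem:main}, and with it Theorems~\ref{thm:main} and~\ref{thm:k}.\qed

\end{document}
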